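# A short proof of the functional central limit theorem for the M/GI/∞ queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Decreusefond–Moyal central limit theorem for the residual service times of the M/GI/∞ queue, in the Skorokhod space of $\mathcal S'$-valued paths. If one records departure times instead of residual times, the process has independent increments. Its convergence then follows from one characteristic function and one variance bound, and a Lipschitz estimate carries the result back to residual times. The proof uses no generator, transport equation, martingale limit theorem or Itô calculus. We also show that one hypothesis of the published statement is too weak, and we replace it by a necessary and sufficient condition.

## 1. The theorem

Let $\mathcal S$ be the Schwartz space on $\mathbb R$ and $\mathcal S'$ its dual. The strong topology of $\mathcal S'$ is given by the seminorms $\|u\|_K=\sup_{\phi\in K}|\langle u,\phi\rangle|$, where $K\subset\mathcal S$ is bounded. Fix $T>0$. The space $\mathbb D=D([0,T],\mathcal S')$ of càdlàg paths carries its usual topology [7, 9, 11], given by the pseudometrics

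$$d_K(u,v)=\inf_\theta\Big\{\sup_t|\theta(t)-t|+\sup_t\|u_{\theta(t)}-v_t\|_K\Big\}.$$

Here $\theta$ runs over the increasing homeomorphisms of $[0,T]$. A law on $\mathbb D$ is determined by its finite-dimensional distributions, that is, by the laws of the vectors $(\langle v_{t_j},\phi_j\rangle)_{j\le k}$.

Put $\tau_t\phi=\phi(\cdot-t)$ and $\langle\tau_tu,\phi\rangle=\langle u,\tau_t\phi\rangle$, so that $\tau_t\delta_x=\delta_{x-t}$.

We describe the model of [4] after its rescaling. In the $n$th system, customers arrive at the times $A_k$ of a Poisson process of rate $n\lambda_n$. Their service times $\sigma_k$ are i.i.d. with law $\alpha_n$ on $\mathbb R_+$, and are independent of the arrivals. The initial profile $\bar\mu^n_0$ is a random finite measure. The profile at time $t$ and its fluid approximation are

$$\bar\mu^n_t=\tau_t\bar\mu^n_0+\frac1n\sum_{A_k\le t}\delta_{A_k+\sigma_k-t},
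\qquad
\bar\mu^*_t=\tau_t\bar\mu^*_0+\lambda\int_0^t\tau_s\alpha\,ds. \tag{1}$$

Here $\lambda>0$, $\alpha$ is a probability measure and $\bar\mu_0^*$ is a finite measure. (In [4], $\alpha_n$ and $\alpha$ are written $\bar\alpha^n$ and $\bar\alpha^*$.) Set

$$Y^n=\sqrt n\,(\bar\mu^n-\bar\mu^*),\qquad \beta_n=\sqrt n\,(\lambda_n\alpha_n-\lambda\alpha).$$

We use only the following part of Hypotheses 1 and 2 of [4].

**(H)** $\lambda_n\to\lambda$ and $\alpha_n\to\alpha$ weakly. There is $Y_0\in\mathcal S'$ such that $\langle Y^n_0,\phi\rangle\to\langle Y_0,\phi\rangle$ in probability for every $\phi\in\mathcal S$.

Let $(h_j)$ be an orthonormal basis of $L^2(\alpha)$, let $c_j(\psi)=\int\psi h_j\,d\alpha$, and let $(B^j)$ be independent standard Brownian motions. The limit process of [4] is

$$\langle Y^*_t,\phi\rangle=\langle Y_0,\tau_t\phi\rangle+\sqrt\lambda\sum_j\int_0^tc_j(\tau_{t-s}\phi)\,dB^j_s. \tag{2}$$

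**Theorem.** *Assume (H). Then $Y^n\Rightarrow Y^*$ in $\mathbb D$ if and only if*

$$\langle\beta_n,\phi\rangle\to0\quad\text{for every }\phi\in\mathcal S. \tag{C}$$

**Relation to the published statement.** In place of (C), Theorem 3 of [4] assumes

$$\sqrt n\,(\lambda_n-\lambda)\to0,\qquad \sqrt n\int x\,d(\alpha_n-\alpha)\to0. \tag{3}$$

Its proof deduces (C) from (3) through the inequality

$$|\langle\alpha_n-\alpha,\phi\rangle|\le\|\phi'\|_\infty\Big|\int x\,d(\alpha_n-\alpha)\Big|.$$

This inequality holds when the two laws are stochastically ordered. It also holds if the difference of means is replaced by the Wasserstein distance $W_1(\alpha_n,\alpha)$. In general it is false, and so is the theorem as printed (Section 4).

Since (C) is necessary, the theorem above covers every case of [4, Theorem 3] in which the conclusion is true. It needs no moment or non-atomicity assumption.

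## 2. Earlier proofs, and what is new

Decreusefond and Moyal [4] derive a martingale from the generator of the profile process and solve a transport equation driven by that martingale. They then apply a martingale central limit theorem, Mitoma's criterion and the continuous mapping theorem.

The simplest later treatment in $\mathcal S'$ that I know is that of Reed and Talreja [11], who also allow general arrivals and treat the age process. They replace the generator by a pathwise system equation. Their method still needs a functional limit theorem for the driving noise and a continuity theorem for the solution map of the equation. For the latter they build on work of Kallianpur and Pérez-Abreu. Related limit theorems in other state spaces are in [1, 10].

The proof below removes the evolution equation on which both [4] and [11] rest.

| Task | In [4] | Here |
|---|---|---|
| Decomposing $Y^n$ | Feller property, Dynkin's and Itô's formulas, transport equation (Propositions 1–2, Theorem 1) | Shift the definition (1) |
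| Convergence of the noise | Martingale central limit theorem (Lemma 3) | A characteristic function and a variance |
| Continuity | Two maps, using nuclear space theory (Lemmas 1–2, Propositions 3–4) | One inequality |
| Identifying the limit | Cylindrical Brownian motion, stochastic integration by parts | Compare covariances |

The new contributions are this proof, the sharp condition (C) and the counterexample. The underlying devices are known:

- Viewing the queue as a planar Poisson process is classical [5].
- Departure-time coordinates are used for large deviations in [3].
- Removing a transport term by a shift is the "moving frame" method of [6].
- The map $G$ of Step 3 appears in [4], where it acts on continuous paths and is used for the initial condition.

Besides the basic formulas for Poisson processes [8] and the uniform boundedness principle, we use two general criteria.

**(B)** (Billingsley [2, Theorem 13.5].) Let $X^n$ be real càdlàg processes whose finite-dimensional distributions converge to those of a continuous process $X$. Suppose that, for some $C$, all $n$ and all $r\le s\le t$,
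$$\mathbb E\big[(X^n_s-X^n_r)^2(X^n_t-X^n_s)^2\big]\le C(t-r)^2.$$
Then $X^n\Rightarrow X$ in $D([0,T],\mathbb R)$.

**(M)** (Mitoma [9, §§4–5].) Let $V^n$ be random elements of $\mathbb D$ whose finite-dimensional distributions converge. Suppose that, for every $\phi\in\mathcal S$, the process $\langle V^n,\phi\rangle$ converges in law in $D([0,T],\mathbb R)$ to a continuous process. Then $V^n$ converges in law in $\mathbb D$ to a process with the limiting finite-dimensional distributions.

Both [4] and [11] also rely on Mitoma's criterion. For completeness, Appendix A proves the one instance of it that we need.

## 3. Proof of convergence

Assume (H) and (C). If $K\subset\mathcal S$ is bounded, then so is

$$K^+=\{\tau_r\phi,\ \tau_r\phi' : \phi\in K,\ |r|\le T\},$$

because $1+|x|\le(1+T)(1+|x-r|)$ for $|r|\le T$.

### Step 1. Record departure times

The pairs $(A_k,\sigma_k)$ with $A_k\le T$ form a Poisson random measure $\Pi_n$ on $[0,T]\times\mathbb R_+$. Its intensity is $nm_n$, where $m_n=\lambda_n\,ds\,\alpha_n(dx)$. Put $m=\lambda\,ds\,\alpha(dx)$ and

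$$I_n(f)=\frac1{\sqrt n}\int f\,d(\Pi_n-nm_n),\qquad f_{t,\phi}(s,x)=\mathbf 1_{\{s\le t\}}\,\phi(s+x).$$

Let $V^n_t=\tau_{-t}Y^n_t$. Applying $\tau_{-t}$ to (1) gives

$$\langle V^n_t,\phi\rangle=\langle Y^n_0,\phi\rangle+I_n(f_{t,\phi})+\int_0^t\langle\beta_n,\tau_{-s}\phi\rangle\,ds. \tag{4}$$

In particular, $V^n$ has càdlàg paths.

The first term in (4) tends to $\langle Y_0,\phi\rangle$ in probability. In the last term, the integrand tends to $0$ for each $s$ by (C). It is bounded uniformly in $n$ and $s$ by the uniform boundedness principle, since $\{\phi\}^+$ is bounded. By dominated convergence, the last term tends to $0$ uniformly in $t$.

### Step 2. Pass to the limit

Any linear combination of the variables $I_n(f_{t,\phi})$ has the form $I_n(f)$, where $f$ is bounded and is continuous in $x$ for each $s$. By (H) and dominated convergence, $\int f^2\,dm_n\to\int f^2\,dm$. The exponential formula for Poisson processes and Taylor's formula give

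$$\mathbb E\,e^{iI_n(f)}=\exp\Big\{n\int\Big(e^{if/\sqrt n}-1-\frac{if}{\sqrt n}\Big)dm_n\Big\}
=\exp\Big\{-\frac12\int f^2\,dm_n+O(n^{-1/2})\Big\}.$$

So the finite-dimensional distributions of the family $(I_n(f_{t,\phi}))$ converge to centred Gaussian ones, with covariance $\int f_{t,\phi}f_{u,\psi}\,dm$.

Now fix $\phi$ and let $X^n_t=I_n(f_{t,\phi})$. Its limiting finite-dimensional distributions are those of a Brownian motion run at the continuous clock $t\mapsto\int f_{t,\phi}^2\,dm$.

Increments of $X^n$ over disjoint intervals are independent, since they depend on disjoint parts of $\Pi_n$. They are centred, and the increment over $(s,t]$ has variance at most $c(t-s)$, where $c=\|\phi\|_\infty^2\sup_n\lambda_n$. Hence

$$\mathbb E\big[(X^n_s-X^n_r)^2(X^n_t-X^n_s)^2\big]\le c^2(s-r)(t-s)\le c^2(t-r)^2.$$

By (B), $X^n$ converges in law to a continuous process. By Step 1, so does $\langle V^n,\phi\rangle$, and the finite-dimensional distributions of $V^n$ converge. Thus (M) gives $V^n\Rightarrow V$ in $\mathbb D$, where $V$ is Gaussian with

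$$\mathbb E\langle V_t,\phi\rangle=\langle Y_0,\phi\rangle,\qquad
\operatorname{Cov}\big(\langle V_t,\phi\rangle,\langle V_u,\psi\rangle\big)=\int f_{t,\phi}f_{u,\psi}\,dm. \tag{5}$$

### Step 3. Shift back

Define $(Gv)_t=\tau_tv_t$, so that $Y^n=GV^n$. For $a,b\in\mathcal S'$ and $s,t\in[0,T]$,

$$\langle\tau_ta-\tau_sb,\phi\rangle=\langle a-b,\tau_t\phi\rangle-\int_s^t\langle b,\tau_r\phi'\rangle\,dr.$$

Therefore

$$\|\tau_ta-\tau_sb\|_K\le\|a-b\|_{K^+}+|t-s|\,\|b\|_{K^+}.$$

This shows that $G$ maps $\mathbb D$ into $\mathbb D$. Applied to $\tau_{\theta(t)}u_{\theta(t)}-\tau_tv_t$, it also gives

$$d_K(Gu,Gv)\le\Big(1+\sup_t\|v_t\|_{K^+}\Big)\,d_{K^+}(u,v).$$

The supremum is finite because $v$ is càdlàg. So $G$ is continuous, and $Y^n\Rightarrow GV$.

Finally, $f_{t,\tau_t\phi}(s,x)=\mathbf 1_{\{s\le t\}}\tau_{t-s}\phi(x)$. By (5), the family $\langle(GV)_t,\phi\rangle$ is therefore Gaussian, with mean $\langle Y_0,\tau_t\phi\rangle$ and covariance

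$$\lambda\int_0^{t\wedge u}\big\langle\alpha,\ \tau_{t-s}\phi\cdot\tau_{u-s}\psi\big\rangle\,ds
=\lambda\sum_j\int_0^{t\wedge u}c_j(\tau_{t-s}\phi)\,c_j(\tau_{u-s}\psi)\,ds.$$

The equality is Parseval's identity. These are the mean and covariance of the Gaussian family (2), so $GV$ has the law of $Y^*$. ∎

**Remark.** One may also take $Y_0$ random and independent of $(B^j)$. It then suffices that $\bar\mu^n_0$ be independent of $\Pi_n$ and that $\langle Y^n_0,\phi\rangle\Rightarrow\langle Y_0,\phi\rangle$ for every $\phi$. The first two terms of (4) converge jointly by independence, and the rest of the proof is unchanged.

## 4. Necessity of (C), and a counterexample

Assume only (H), and set

$$b^n_t=\int_0^t\tau_s\beta_n\,ds,\qquad \hat Y^n=Y^n-b^n.$$

Then $\tau_{-t}\hat Y^n_t$ is given by (4) without its last term. Condition (C) was used only for that term, so Section 3 shows that $\hat Y^n\Rightarrow Y^*$.

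Fix $\phi\in\mathcal S$. The functional

$$L(y)=\langle y_T,\phi\rangle+\int_0^T\langle y_t,\phi'\rangle\,dt$$

is linear and continuous on $\mathbb D$. Since $\langle b^n_t,\phi'\rangle=\langle\beta_n,\phi\rangle-\langle\beta_n,\tau_t\phi\rangle$, we have $L(b^n)=T\langle\beta_n,\phi\rangle$. Thus

$$L(Y^n)=L(\hat Y^n)+T\langle\beta_n,\phi\rangle,\qquad L(\hat Y^n)\Rightarrow L(Y^*). \tag{6}$$

Suppose that $Y^n\Rightarrow Y^*$. Then $L(Y^n)\Rightarrow L(Y^*)$ as well. By tightness, the constants $T\langle\beta_n,\phi\rangle$ are bounded. Translation by any of their limit points preserves the law of $L(Y^*)$, so the only limit point is $0$. This proves (C) and completes the proof of the theorem. ∎

**Counterexample to the printed statement.** Start every system empty and take $\lambda_n=\lambda=1$. Let $\alpha$ be uniform on $[0,1]$, and let $\alpha_n$ have density $1+n^{-1/4}\cos2\pi x$ on $[0,1]$.

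These laws are non-atomic, they all have mean $1/2$, and $\alpha_n\to\alpha$. So Hypotheses 1 and 2 of [4] hold, including (3).

Take $\phi\in\mathcal S$ equal to $\cos2\pi x$ on $[0,1]$. Then $\langle\beta_n,\phi\rangle=n^{1/4}/2$. By (6), $L(Y^n)\to\infty$ in probability, so $Y^n$ has no limit in law.

## Appendix A. Step 2 without Mitoma's theorem

This appendix is not needed by a reader who accepts (M). We deduce $V^n\Rightarrow V$ directly from the facts checked in Step 2. The idea of averaging over a random test function comes from the classical proofs of the theorems of Minlos and Mitoma.

Let $e_1,e_2,\dots$ be the Hermite functions, and put $\phi_j=\int\phi e_j\,dx$. The map $\phi\mapsto(\phi_j)$ is a topological isomorphism from $\mathcal S$ onto the space of rapidly decreasing sequences, and $\phi=\sum_j\phi_je_j$ in $\mathcal S$ [12, Theorem V.13].

**The limit.** Let $W$ be Gaussian white noise with intensity $m$. Let $V^j$ be a continuous version of $t\mapsto\langle Y_0,e_j\rangle+W(f_{t,e_j})$, which is a constant plus a time-changed Brownian motion. For some $p$,

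$$\mathbb E\|V^j\|_\infty\le|\langle Y_0,e_j\rangle|+2\sqrt{\lambda T}\,\|e_j\|_\infty=O(j^p).$$

So $(V^j)$ lies almost surely in the separable Banach space

$$\mathcal X=\Big\{(v^j)\in C[0,T]^{\mathbb N}:\ \sum_jj^{-p-2}\|v^j\|_\infty<\infty\Big\}.$$

The formula $\langle v_t,\phi\rangle=\sum_j\phi_jv^j_t$ maps $\mathcal X$ continuously into $\mathbb D$. The image $V$ of $(V^j)$ is Gaussian and satisfies (5).

**Finitely many coordinates.** Let $(P_kv)_t=\sum_{j\le k}\langle v_t,e_j\rangle e_j$. Each process $\langle V^n,e_j\rangle$ has a continuous limit, so the first $k$ of them are jointly tight in $D([0,T],\mathbb R^k)$. Their finite-dimensional distributions converge. Hence $P_kV^n\Rightarrow P_kV$.

**The remainder.** Fix a bounded set $K\subset\mathcal S$. The sequence $a_j=j^2\sup_{\phi\in K}|\phi_j|$ is rapidly decreasing. With $R(v)=\sup_{j,t}a_j|\langle v_t,e_j\rangle|$, we have

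$$d_K(v,P_kv)\le R(v)\sum_{j>k}j^{-2}\le R(v)/k. \tag{7}$$

Let $\Phi=\sum_j\varepsilon_ja_je_j\in\mathcal S$, where the $\varepsilon_j$ are independent fair signs, independent of the $V^n$. If $a_j|\langle v_t,e_j\rangle|>r$, then flipping $\varepsilon_j$ changes $\langle v_t,\Phi\rangle$ by more than $2r$. In that case $|\langle v_t,\Phi\rangle|>r$ with probability at least $1/2$. By Fubini's theorem,

$$\sup_n\mathbb P(R(V^n)>r)\le2\,\mathbb E\,g_r(\Phi),\qquad
g_r(\phi)=\sup_n\mathbb P\Big(\sup_t|\langle V^n_t,\phi\rangle|>r\Big).$$

For each $\phi$, tightness of $\langle V^n,\phi\rangle$ gives $g_r(\phi)\to0$ as $r\to\infty$. By dominated convergence, $R(V^n)$ is bounded in probability. Also $R(V)<\infty$ almost surely.

Let $F$ be bounded and $d_K$-Lipschitz. Using (7), and letting $n\to\infty$ and then $k\to\infty$, we get $\mathbb EF(V^n)\to\mathbb EF(V)$.

**Conclusion.** Let $O\subset\mathbb D$ be open. Consider the functions $F$ with $0\le F\le\mathbf 1_O$ that are Lipschitz for some $d_K$. This family is closed under finite maxima, and its supremum is $\mathbf 1_O$. Since $\mathcal X$ is a separable metric space, a countable subfamily has the same supremum on the image of $\mathcal X$. By monotone convergence,

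$$\mathbb P(V\in O)=\sup_F\mathbb EF(V)\le\liminf_n\mathbb P(V^n\in O).$$

Hence $V^n\Rightarrow V$. ∎

## Appendix B. The fluid limit

The other limit theorem of [4], its Theorem 2, was not used above. It also follows quickly from (1).

**Proposition.** *Suppose that $\lambda_n\to\lambda$, that $\alpha_n\to\alpha$ weakly, and that $\langle\bar\mu^n_0,\phi\rangle\to\langle\bar\mu^*_0,\phi\rangle$ in probability for every bounded continuous $\phi$. Then $\bar\mu^n\to\bar\mu^*$ in probability, uniformly on compact time intervals, for the weak topology on finite measures.*

*Proof.* Place all the systems on one probability space. For bounded continuous $f$, the variable $n^{-1}\int f\,d\Pi_n$ has mean tending to $\int f\,dm$ and variance $O(1/n)$. Countably many test functions determine weak convergence. So every subsequence has a further subsequence along which, almost surely, $n^{-1}\Pi_n\to m$ and $\bar\mu^n_0\to\bar\mu^*_0$ weakly.

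Fix such an outcome. Let $t_n\to t$ in $[0,T]$, and let $\phi$ be bounded and Lipschitz. By (1),

$$\langle\bar\mu^n_{t_n},\phi\rangle=\langle\bar\mu^n_0,\tau_t\phi\rangle+\frac1n\int f_{t_n,\tau_t\phi}\,d\Pi_n+O(|t_n-t|).$$

Since $m(\{t\}\times\mathbb R_+)=0$, the right side tends to $\langle\bar\mu^*_t,\phi\rangle$. Thus $\bar\mu^n_{t_n}\to\bar\mu^*_t$ whenever $t_n\to t$. As $\bar\mu^*$ is continuous, the convergence is uniform on $[0,T]$. ∎

## References

1. A. D. Barbour, N. Ross and G. Zheng, Stein's method, Gaussian processes and Palm measures, with applications to queueing. *Ann. Appl. Probab.* 33 (2023), 3835–3871.
2. P. Billingsley, *Convergence of Probability Measures*, 2nd ed. Wiley, 1999.
3. J. Blanchet, X. Chen and H. Lam, Two-parameter sample path large deviations for infinite server queues. arXiv:1207.5164.
4. L. Decreusefond and P. Moyal, A functional central limit theorem for the M/GI/∞ queue. *Ann. Appl. Probab.* 18 (2008), 2156–2178. arXiv:math/0608258.
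5. S. G. Eick, W. A. Massey and W. Whitt, The physics of the $M_t/G/\infty$ queue. *Oper. Res.* 41 (1993), 731–742.
6. D. Filipović, S. Tappe and J. Teichmann, Jump-diffusions in Hilbert spaces: existence, stability and numerics. arXiv:0810.5023.
7. A. Jakubowski, On the Skorokhod topology. *Ann. Inst. H. Poincaré Probab. Statist.* 22 (1986), 263–285.
8. J. F. C. Kingman, *Poisson Processes*. Oxford University Press, 1993.
9. I. Mitoma, Tightness of probabilities on $C([0,1];\mathcal S')$ and $D([0,1];\mathcal S')$. *Ann. Probab.* 11 (1983), 989–999.
10. G. Pang and W. Whitt, Two-parameter heavy-traffic limits for infinite-server queues. arXiv:0812.0877.
11. J. Reed and R. Talreja, Distribution-valued heavy-traffic limits for the G/GI/∞ queue. *Ann. Appl. Probab.* 25 (2015), 1420–1474. arXiv:0902.2236.
12. M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, revised ed. Academic Press, 1980.
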